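\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\Dind}{D_{\mathrm{ind}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MAYBE}{\mathtt{maybe}}
\newcommand{\NO}{\mathtt{no}}

\begin{document}

\title{A Short Proof of the Identification Rate Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence may be compressed in order to answer similarity queries about it, with no attempt at reconstruction. Ingber and Weissman found the lowest rate at which such queries on i.i.d.\ sequences can be answered with no false negatives and with rare false positives. They also showed that, below this rate, the probability of ruling out a match decays exponentially. Their converse rests on the inherently typical subset lemma and the blowing-up lemma.

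We give a short, self-contained proof of the whole theorem that uses neither lemma, nor the method of types. For the converse, we condition on the answer ``no'' and couple the source and the query one letter at a time. The chain rule then gives a single-letter exponential bound at every blocklength. The direct part consists of two threshold tests.
\end{abstract}

\section{Introduction}

Suppose that a database keeps a short signature $T(\bx)$ of each of its sequences $\bx$. A user with a query $\by$ inspects the signature and either discards $\bx$ or retrieves it for comparison. A sequence similar to $\by$ must never be discarded, and a dissimilar one should seldom be retrieved. How short can the signatures be?

Ahlswede, Yang and Zhang \cite{AYZ} introduced this type of problem, allowing errors of both kinds. For the zero-false-negative version, Ingber and Weissman \cite{IW} answered the question with their Identification Rate Theorem, which consists of a single-letter formula and an exponentially strong converse.

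Most of the difficulty lies in the converse. The proof in \cite{IW} intersects each cell of the encoder with a typical set and drops the small cells. From each remaining cell it extracts a structured subset, using the inherently typical subset lemma of \cite{AYZ}. It then estimates the size of a union of conditionally typical sets, and enlarges this union with the blowing-up lemma. Both lemmas are quoted from earlier work.

All of these stages can be omitted. This paper offers the following.
\begin{enumerate}
\item A converse that applies one coupling to the entire system. The $n$-letter computation has no error terms and no parameters to tune. The only information inequalities in it are the nonnegativity of relative entropy and the bound $H(S)\le\log N$ for a variable $S$ with $N$ values.
\item A direct part in which the encoder and the decoder each compare one sum with a threshold. Its analysis needs only the weak law of large numbers.
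\end{enumerate}

Section~\ref{sec:lit} credits the ideas we use. Sections~\ref{sec:setting} and~\ref{sec:main} give the model and the theorem, Section~\ref{sec:proof} contains the entire proof, and Section~\ref{sec:conc} concludes.

\section{Related Literature}\label{sec:lit}

\subsection{Directly related work}
The theorem is due to Ingber and Weissman \cite{IW}, and its direct part goes back, for variable length signatures, to \cite{AYZ}. We know of no proof of the converse other than theirs. Gaussian sequences with quadratic distortion are treated by geometric arguments in \cite{ICW}.

\subsection{Other work in information theory}
Proving a strong converse by conditioning on the event that the code succeeds is a method of Gu and Effros \cite{GE}. Tyagi and Watanabe \cite{TW} developed it into a general recipe in which, following Oohama, hard constraints are replaced by divergence penalties. Our converse belongs to this family. It needs no Lagrange multipliers or Markov chain penalties, because the source and the query remain independent given the signature after conditioning. The random coding estimate in our direct part is the textbook one from rate distortion theory \cite[Sec.~10.5]{CT}.

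\subsection{Couplings and isoperimetry}
The letter-by-letter coupling, and its use with product measures conditioned on distant sets, are due to Marton \cite{M86,M96}. The closest result to our converse is Yu's dimension-free concentration bound \cite[Thm.~1]{Yu}, which applies this method to one pair of distant sets under a general cost. In the notation of Section~\ref{sec:proof}, that bound involves $\EE\,\KL(Q\|P_X)$, $\EE\,\KL(V\|P_Y)$ and $\EE\,\bar\rho(Q,V)$, but it leaves the mean $\EE Q$ free. The identification rate requires $\EE Q=P_X$. We recover this constraint by treating all cells of the encoder together. For the isoperimetric exponent, which we do not need, \cite{Yu} uses the inherently typical subset lemma.

Separating sets by thresholding a sum of single-letter functions is also familiar from isoperimetry \cite{ABS,Yu}. Our decision rule extends the triangle inequality rules of \cite{IW} in this way.

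\section{Problem Formulation}\label{sec:setting}

\subsection{Notation}
The alphabets $\cX,\cY$ are finite, boldface letters denote sequences of length $n$, and $x^i=(x_1,\dots,x_i)$. Logarithms are to base $2$, $\KL(\cdot\|\cdot)$ is relative entropy, and $\inf\emptyset=\infty$. An arbitrary function $\rho:\cX\times\cY\to[0,\infty)$ defines the distortion
\[
d(\bx,\by)=\frac1n\sum_{i=1}^n\rho(x_i,y_i).
\]
The source $\bX\sim P_X^n$ and the query $\bY\sim P_Y^n$ are independent. We put $\Dind=\EE\,\rho(X_1,Y_1)$.

\subsection{Identification Systems}
A \emph{rate-$R$ system} is a map $T$ on $\cX^n$ with at most $2^{nR}$ values, together with a decision rule $g(t,\by)\in\{\NO,\MAYBE\}$. It is \emph{$D$-admissible} if
\[
g(T(\bx),\by)=\NO\quad\Longrightarrow\quad d(\bx,\by)>D .
\]
We write $\Pr\{\NO\}$ and $\Pr\{\MAYBE\}$ for the probabilities of the two values of $g(T(\bX),\bY)$.

\begin{defn}
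A rate $R\ge0$ is \emph{$D$-achievable} if $\Pr\{\MAYBE\}\to0$ as $n\to\infty$ for some sequence of $D$-admissible rate-$R$ systems. The \emph{identification rate} $R_\ID(D)$ is the infimum of these rates.
\end{defn}

Every admissible system has $\Pr\{\MAYBE\}\ge\Pr\{d(\bX,\bY)\le D\}$. For this reason, \cite[Sec.~III-B]{IW} sets the problem aside as degenerate unless the right side tends to zero. This happens exactly when $D<\Dind$. Indeed, the law of large numbers settles $D\ne\Dind$. At $D=\Dind$ the right side equals $1$ if $\rho(X_1,Y_1)$ is almost surely constant, and otherwise tends to $1/2$ by the central limit theorem.

\subsection{Variable Length Identification Systems}
One may instead let $T$ take values in a prefix-free set of binary strings, with expected length at most $nR$. The resulting identification rate is denoted by $R_\ID^{vl}(D)$.

\section{Main Results}\label{sec:main}

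For distributions $Q$ on $\cX$ and $V$ on $\cY$, let $\bar\rho(Q,V)$ be the minimum of $\EE\,\rho(X',Y')$ over all couplings of $X'\sim Q$ and $Y'\sim V$. For a finitely valued $U$, jointly distributed with $X\sim P_X$, put
\[
\Delta(U)=\sum_u P_U(u)\,\bar\rho\big(P_{X|U}(\cdot|u),P_Y\big),
\]
and define
\begin{equation}\label{eq:Rbar}
\bar R_\ID(D)=\inf\{I(X;U):\Delta(U)\ge D\}.
\end{equation}
Independent couplings show that $\Delta(U)\le\Dind$, and $U=X$ gives equality. Hence $\bar R_\ID(D)$ is finite exactly when $D\le\Dind$. The infimum is then attained, as noted after Lemma~\ref{lem:pos}.

\begin{theorem}[The Identification Rate Theorem \cite{IW}]\label{thm:main}
For every $D\ne\Dind$,
\[
R_\ID(D)=\bar R_\ID(D).
\]
Moreover, for every $D$ and every $0\le R<\bar R_\ID(D)$ there is a $c>0$ such that, for all $n\ge1$, every $D$-admissible rate-$R$ system satisfies
\[
\Pr\{\MAYBE\}\ge1-2^{-nc}.
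\]
\end{theorem}

Remarks:
\begin{itemize}
\item The condition $D\ne\Dind$ does not appear in the statement in \cite{IW}, but it follows from the nondegeneracy assumption made there. It cannot be dropped: by Section~\ref{sec:setting}, $R_\ID(\Dind)=\infty$, whereas $\bar R_\ID(\Dind)\le H(X)$.
\item Nothing is assumed about $\rho$ beyond its definition, or about the supports of $P_X$ and $P_Y$. A single-letter choice of $c$ is given in \eqref{eq:F}.
\end{itemize}

The same proof covers the variable length statement of \cite{IW}, as shown in the Appendix.

\begin{cor}\label{cor:vl}
$R_\ID^{vl}(D)=R_\ID(D)$ for every $D$.
\end{cor}

\section{Proof of the Identification Rate Theorem}\label{sec:proof}

\subsection{Proof roadmap}
In the direct part, linear programming duality bounds $d(\bx,\by)$ from below by a score of $\bx$ plus a score of $\by$, both relative to a codeword. The encoder names a codeword that makes the first score large. The decoder checks that the second is not too negative.

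In the converse, the event $\NO$ is a disjoint union of product sets on which $d>D$. We pick one of them at random and couple its two sides letter by letter. The conditional law of the next source letter plays the role of $U$.

\subsection{Three elementary facts}
Besides basic probability and the basic properties of entropy, we use the following.
\begin{enumerate}
\item[(F1)] By linear programming duality (the finite case of Kantorovich duality \cite[Thm.~5.10]{Villani}),
\[
\bar\rho(Q,V)=\max_{\alpha,\beta}\Big[\sum_xQ(x)\alpha(x)+\sum_yV(y)\beta(y)\Big],
\]
where the maximum is over real functions with $\alpha(x)+\beta(y)\le\rho(x,y)$ for all $x,y$.
\item[(F2)] The function $\bar\rho$ is continuous. Indeed, a marginal of a coupling can be changed by $\delta$ in total variation by moving mass $\delta$, and this changes the cost by at most $\delta\max\rho$.
\item[(F3)] The convex hull of a compact subset of $\mathbb R^k$ is compact \cite[Thm.~17.2]{Rock}.
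\end{enumerate}

\subsection{The exponent}
Let $\cP$ be the set of pairs $(Q,V)$ of distributions on the supports of $P_X$ and $P_Y$, respectively. Define
\begin{equation}\label{eq:F}
F(R,D)=\inf\Big[\EE\,\KL(V\|P_Y)+\max\big\{\KL(\EE Q\|P_X),\ \EE\,\KL(Q\|P_X)-R\big\}\Big],
\end{equation}
where the infimum is over \emph{random} pairs $(Q,V)$ that take finitely many values in $\cP$ and satisfy $\EE\,\bar\rho(Q,V)\ge D$. Clearly $F(R,D)\in[0,\infty]$.

\begin{lem}\label{lem:pos}
If $R<\bar R_\ID(D)$, then $F(R,D)>0$.
\end{lem}
\begin{IEEEproof}
The map
\[
\Phi(Q,V)=\big(Q,\ \KL(Q\|P_X),\ \KL(V\|P_Y),\ \bar\rho(Q,V)\big)
\]
is continuous on the compact set $\cP$. The possible means $\EE\,\Phi(Q,V)$ form the convex hull $K$ of $\Phi(\cP)$, which is compact by (F3). The objective in \eqref{eq:F} is a continuous function of this mean, and the constraint is a closed condition on it. So the infimum is attained whenever it is finite.

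If $F(R,D)=0$, a minimizer has $V=P_Y$ almost surely, $\EE Q=P_X$ and $\EE\,\KL(Q\|P_X)\le R$. Put $U=Q$ and, given $U$, draw $X$ from $Q$. Then $X\sim P_X$, $\Delta(U)\ge D$ and $I(X;U)=\EE\,\KL(Q\|P_X)\le R$. Thus $\bar R_\ID(D)\le R$.
\end{IEEEproof}

The same correspondence between $U$ and $Q$ shows that $\bar R_\ID(D)=\inf\{r:(P_X,r,0,s)\in K,\ s\ge D\}$. Hence the infimum in \eqref{eq:Rbar} is attained when finite.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{IEEEproof}[Direct part]
For $D>\Dind$ we have $\bar R_\ID(D)=\infty$, and there is nothing to prove. Let $D<\Dind$ and $R>\bar R_\ID(D)$, and take $U$ with $I(X;U)<R$ and $\Delta(U)\ge D$. Using an independent coin, replace $U$ by $(0,U)$ with probability $1-\theta$ and by $(1,X)$ with probability $\theta$. The two quantities become $(1-\theta)I(X;U)+\theta H(X)$ and $(1-\theta)\Delta(U)+\theta\Dind$. Taking $\theta>0$ small, we may therefore assume that, for some $\eps>0$,
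\[
R_1:=I(X;U)+\eps<R,\qquad \Delta(U)>D+\eps .
\]

\emph{The scheme.} Let $\cU$ be the support of $U$. For each $u\in\cU$, take a maximizing pair $(\alpha_u,\beta_u)$ in (F1) for $\bar\rho(P_{X|U}(\cdot|u),P_Y)$. Move a constant from $\beta_u$ to $\alpha_u$ so that $\EE\,\beta_u(Y_1)=0$. Then $\EE\,\alpha_U(X)=\Delta(U)$. The scores
\[
\alpha_\bu(\bx)=\frac1n\sum_{i=1}^n\alpha_{u_i}(x_i),\qquad
\beta_\bu(\by)=\frac1n\sum_{i=1}^n\beta_{u_i}(y_i)
\]
satisfy $d(\bx,\by)\ge\alpha_\bu(\bx)+\beta_\bu(\by)$ for all $\bx,\by,\bu$.

Take a list of $M=\lfloor2^{nR}\rfloor-1$ codewords in $\cU^n$. Let $T(\bx)$ be the first codeword $\bu$ with $\alpha_\bu(\bx)>D+\eps$, or an erasure symbol if there is none. Answer $\NO$ exactly when the signature is a codeword $\bu$ and $\beta_\bu(\by)\ge-\eps$. This is a $D$-admissible rate-$R$ system.

\emph{The query test.} For each fixed $\bu$, the score $\beta_\bu(\bY)$ is an average of independent variables with mean zero. Since $\bY$ is independent of $T(\bX)$, Chebyshev's inequality gives
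\[
\Pr\{\MAYBE\}\le\Pr\{\text{erasure}\}+\frac{\max_{u,y}\beta_u(y)^2}{n\eps^2}.
\]

\emph{The source test.} Draw the codewords independently from $P_U^n$, and put
\[
G_\bx=\big\{\bu:\ \alpha_\bu(\bx)>D+\eps,\ \ P_{U|X}^n(\bu|\bx)\le2^{nR_1}P_U^n(\bu)\big\},
\qquad q(\bx)=P^n_{U|X}(G_\bx|\bx).
\]
The weak law of large numbers, applied to $\alpha_U(X)$ and to $\log\big(P_{U|X}(U|X)/P_U(U)\big)$, gives $\EE\,q(\bX)\to1$. Each codeword falls in $G_\bx$ with probability at least $2^{-nR_1}q(\bx)$. Averaged over the list, the erasure probability is therefore at most
\[
\EE\big(1-2^{-nR_1}q(\bX)\big)^M\le\Pr\{q(\bX)<\tfrac12\}+\exp\big(-\tfrac12M2^{-nR_1}\big)\longrightarrow0 .
\]
For each $n$, some list does at least as well as the average. Hence $R$ is $D$-achievable.
\end{IEEEproof}

\bigskip

\begin{IEEEproof}[Converse part]
We show that, for all $n$, $R$ and $D$, every $D$-admissible rate-$R$ system satisfies
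\begin{equation}\label{eq:goal}
p:=\Pr\{\NO\}\le2^{-nF(R,D)}.
\end{equation}
By Lemma~\ref{lem:pos}, this gives the exponential bound in the theorem, and with it $R_\ID(D)\ge\bar R_\ID(D)$.

Assume $p>0$. For each signature $t$, let
\[
A_t=T^{-1}(t),\quad B_t=\{\by:g(t,\by)=\NO\},\quad a_t=P_X^n(A_t),\quad b_t=P_Y^n(B_t).
\]
Then $p=\sum_ta_tb_t$ by independence, and $d>D$ on $A_t\times B_t$ by admissibility.

\emph{The coupling.} Draw a signature $S$ with $\Pr\{S=t\}=a_tb_t/p$. Then generate $(\tilde X_i,\tilde Y_i)$ for $i=1,\dots,n$ in turn. Let $Q_i$ be the law of the $i$th letter under $P_X^n(\cdot|A_S)$, given that the preceding letters are $\tilde X^{i-1}$. Define $V_i$ in the same way from $P_Y^n(\cdot|B_S)$ and $\tilde Y^{i-1}$. Given everything drawn so far, draw $(\tilde X_i,\tilde Y_i)$ from a coupling of $Q_i$ and $V_i$ that attains $\bar\rho(Q_i,V_i)$.

Given the whole past, $\tilde X_i$ has law $Q_i$, which depends only on $(S,\tilde X^{i-1})$. Hence, given $S$, we have $\tilde\bX\sim P_X^n(\cdot|A_S)$, and likewise $\tilde\bY\sim P_Y^n(\cdot|B_S)$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(Q,V)=(Q_J,V_J)$. This pair takes finitely many values in $\cP$. Since $(\tilde\bX,\tilde\bY)\in A_S\times B_S$,
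\[
\EE\,\bar\rho(Q,V)=\EE\,d(\tilde\bX,\tilde\bY)>D,
\]
so $(Q,V)$ is feasible in \eqref{eq:F}.

\emph{The divergences.} By the chain rule for probabilities, $\prod_iQ_i(\tilde X_i)=P_X^n(\tilde\bX)/a_S$ and $\prod_iV_i(\tilde Y_i)=P_Y^n(\tilde\bY)/b_S$. Taking logarithms and expectations gives
\begin{equation}\label{eq:chain}
n\,\EE\,\KL(Q\|P_X)=\EE\log\frac1{a_S},\qquad n\,\EE\,\KL(V\|P_Y)=\EE\log\frac1{b_S}.
\end{equation}
We bound $\kappa:=\EE\log(b_S/p)$ from below in two ways. First, $\EE\log(a_Sb_S/p)=-H(S)$ and $H(S)\le nR$, so
\begin{equation}\label{eq:rate}
\kappa=\EE\log\frac1{a_S}-H(S)\ge n\big[\EE\,\KL(Q\|P_X)-R\big].
\end{equation}
Second, $S=T(\tilde\bX)$, and the unconditional law of $\tilde\bX$ is $\mu(\bx)=P_X^n(\bx)\,b_{T(\bx)}/p$. The average of its $n$ one-letter marginals is $\bar Q:=\EE Q$. Therefore
\begin{equation}\label{eq:marg}
\kappa=\KL(\mu\|P_X^n)=\KL(\mu\|\bar Q^n)+n\,\KL(\bar Q\|P_X)\ge n\,\KL(\EE Q\|P_X).
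\end{equation}
Combining \eqref{eq:chain}--\eqref{eq:marg} with the definition \eqref{eq:F}, we obtain
\[
\log\frac1p=\EE\log\frac1{b_S}+\kappa\ge nF(R,D),
\]
which is \eqref{eq:goal}.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:conc}

The proof in \cite{IW} first shows that the answer $\MAYBE$ is not too unlikely, and then amplifies this to a probability near one. Bounding the probability of $\NO$ instead merges the two steps. Admissibility gives $d>D$ under every coupling of the two sides of a product set, so only the expected distortion is needed. No sequence has to be typical, and no structured subset has to be found.

Independence of the source and the query entered the converse through the product form of the conditioned law given $S$. We have not addressed dependent sequences, which were left for further study in \cite{IW}.

\appendix[Variable Length Signatures]

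\begin{IEEEproof}[Proof of Corollary~\ref{cor:vl}]
A fixed length signature can be written with $\lceil nR\rceil$ bits, so $R_\ID^{vl}(D)\le R_\ID(D)$. At $D=\Dind$ both rates are infinite, by Section~\ref{sec:setting}. It remains to show that $R_\ID^{vl}(D)\ge\bar R_\ID(D)$.

Let $0\le R<R'<\bar R_\ID(D)$, and take a $D$-admissible variable length system of rate $R$ with $p=\Pr\{\NO\}>0$. The converse used the rate only through the bound on $H(S)$ in \eqref{eq:rate}. Write $\ell(t)$ for the length of $t$. Entropy is at most the expected length of a prefix-free code, so
\[
H(S)\le\sum_t\frac{a_tb_t}{p}\,\ell(t)\le\frac{nR}{p}.
\]
If $p\ge R/R'$, then $H(S)\le nR'$, and the converse gives $p\le2^{-nF(R',D)}$. In all cases $p\le\max\{R/R',\,2^{-nF(R',D)}\}$, which is bounded away from $1$ by Lemma~\ref{lem:pos}. Hence $R$ is not achievable.
\end{IEEEproof}

\end{document}
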